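# Unitary Verma-type Modules for Quantum Affine Lie Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a quantum version of the Jakobsen–Kac classification of unitary highest weight modules, for untwisted affine algebras and generic real $q>1$. Apart from integrable highest weight modules, unitary quotients of Verma-type modules with an infinite-dimensional weight space occur only for the real form $\mathfrak{su}(N,1)$. We list all of them. They are parametrized by a Schur function on the unit disc and a finite multiset of strings. When the weight spaces are finite-dimensional, we show that unitarity is equivalent to a symmetry of the highest weight together with inequalities on the $q$-character.

## Introduction

An affine Kac–Moody algebra has several classes of Borel subalgebras, each with its own highest weight theory. The nonstandard classes were found by Jakobsen and Kac [JK1, JK2] and by Futorny [Fu]. For Jakobsen and Kac the purpose was unitarity, since a noncompact real form has no nontrivial unitary highest weight modules for the standard Borel subalgebra. They showed that all unitary highest weight modules are built from three families: integrable modules, finite tensor products of evaluation modules, and an exceptional series. The exceptional modules exist only for $\mathfrak{su}(N,1)$, have infinite-dimensional weight spaces, and depend on a positive measure on the circle.

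Quantum Verma-type modules were constructed in [CFKM] for $A_1^{(1)}$, and by Futorny, Grishkov and Melville [FGM] for all untwisted types. Unitarity is known for integrable highest weight modules [ZG], and was studied for quantum groups of finite type in [Jk]. We know of no earlier quantum counterpart of the Jakobsen–Kac theorem or of its exceptional series.

Two things obstruct the classical proof. For real $q$, the involution defining a real form does not preserve Drinfeld's loop generators. Moreover, the modules of most interest have level zero and non-rational highest weights, so they lie outside the category $\mathcal O$ of [MY].

Our main result, Theorem 7.1, determines the unitary modules for every Verma-type partition and every real form given by a choice of signs. For $\mathfrak{su}(1,1)$ it reads as follows. Suppose the suitably normalized Drinfeld currents act on the highest vector by $\Psi^\pm(z)$. Then the irreducible module is unitary exactly when $\Psi^+$ is holomorphic and bounded by $1$ on the unit disc and $\Psi^-(z)=1/\overline{\Psi^+(1/\bar z)}$. For $\mathfrak{su}(N,1)$ such a function is combined with a finite multiset of strings (Theorem 6.2). For all other real forms the highest weight must be rational (Theorem 5.3). There we give a necessary and sufficient condition on the $q$-character, but not an explicit list. Twisted algebras are not treated.

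The key step is to show that Beck's translation automorphisms [Be] are implemented by operators satisfying a Stein equation [St] with respect to the invariant form. Unitarity then becomes a question about contractions. Our induction on weights is modelled on [K, §11.7] and [ZG]. On finite-dimensional modules, translation operators were expressed through the Drinfeld generators in [GTL]. The analytic continuation in Section 6 follows an idea of [MY], and the strings that occur there resemble the parameters of Tadić's unitary dual of $p$-adic $GL_n$ [Ta].

Section 1 fixes notation and states the results we quote. Section 2 reduces the problem to the imaginary Borel subalgebra. Sections 3 and 4 study reflections and translations of invariant forms. Section 5 isolates $\mathfrak{su}(N,1)$, Section 6 treats that case, and Section 7 gives the classification and some consequences. General references are [K], [Ja] and [Lu].

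## 1. Preliminaries

**1.1.** Let $\dot{\mathfrak g}$ be a simple Lie algebra with root system $\dot\Delta$, simple roots $\alpha_i$ ($i\in\dot I=\{1,\dots,N\}$) and highest root $\theta$. Let $\mathfrak g$ be its untwisted affinization, with $I=\dot I\cup\{0\}$, $\alpha_0=\delta-\theta$, root lattice $Q$ and simple reflections $s_i$. Short roots have $(\alpha|\alpha)=2$. Put $d_i=(\alpha_i|\alpha_i)/2$, $\nu(h_i)=(\nu|\alpha_i)/d_i$ and $a_{ij}=\alpha_j(h_i)$.

A *weight* is an element of the real span of $\dot\Delta$. Define weights $\omega_i$ and a constant $\kappa$ by
$$(\omega_i|\alpha_j)=\delta_{ij}\quad(i,j\in\dot I),\qquad \sum_{\alpha\in\dot\Delta_+}(\alpha|\mu)\alpha=\kappa\mu .$$

Fix a real number $q>1$. We take it transcendental because some of our sources do. Put $q_i=q^{d_i}$ and $[m]_i=(q_i^m-q_i^{-m})/(q_i-q_i^{-1})$.

**1.2.** Let $U$ be the complex quantum affine algebra with generators $E_i,F_i,K_i^{\pm1}$ ($i\in I$) and coproduct
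$$E_i\mapsto E_i\otimes1+K_i\otimes E_i,\qquad F_i\mapsto F_i\otimes K_i^{-1}+1\otimes F_i .$$
We omit the degree operator $D$ until Corollary 7.3.

All modules are weight modules: $V=\bigoplus V_\mu$, with $K_i=q^{(\mu|\alpha_i)}$ on $V_\mu$ for $i\in\dot I$, and with $C=K_\delta$ acting by a positive scalar. *Level zero* means $C=1$. For every $u\in U$ and $n$ there is an $n'$ with $E_i^{n'}u\in UE_i^n$. Hence $E_i$ is locally nilpotent on $Uv$ whenever $E_iv=0$.

We write $T_i$ for the braid automorphisms, normalized as in [Be]. The *twist* of a module by an automorphism $\sigma$ is the same space with $u$ acting as $\sigma(u)$.

**1.3.** As an element of the extended affine Weyl group, $\omega_i$ sends $\alpha$ to $\alpha-(\omega_i|\alpha)\delta$. Choose signs $o(i)$ that alternate along the diagram of $\dot{\mathfrak g}$, and set
$$x^+_{i,r}=(o(i)q^\kappa)^r\,T_{\omega_i}^{-r}(E_i),\qquad x^-_{i,r}=(o(i)q^\kappa)^r\,T_{\omega_i}^{r}(F_i)\qquad(i\in\dot I,\ r\in\mathbb Z).$$
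These are Beck's generators rescaled by $q^{\kappa r}$. We rescale his $h_{i,r}$ in the same way, and put
$$\psi_i^\pm(z)=\sum_r\psi^\pm_{i,r}z^r=K_i^{\pm1}\exp\Big(\pm(q_i-q_i^{-1})\sum_{r>0}h_{i,\pm r}z^{\pm r}\Big).$$
The relations of [Be, Theorem 4.7] are unchanged. With $b=(\alpha_i|\alpha_j)$, they include
$$[h_{i,r},x^\pm_{j,s}]=\pm\tfrac1r[ra_{ij}]_i\,C^{\mp|r|/2}x^\pm_{j,r+s},\tag{1.1}$$
$$x^+_{i,r+1}x^+_{j,s}-q^bx^+_{j,s}x^+_{i,r+1}=q^bx^+_{i,r}x^+_{j,s+1}-x^+_{j,s+1}x^+_{i,r},\tag{1.2}$$
$$[x^+_{i,r},x^-_{j,s}]=\delta_{ij}\frac{C^{(r-s)/2}\psi^+_{i,r+s}-C^{(s-r)/2}\psi^-_{i,r+s}}{q_i-q_i^{-1}},\tag{1.3}$$
$$[h_{i,1},h_{i,-1}]=[2]_i\frac{C-C^{-1}}{q_i-q_i^{-1}}.\tag{1.4}$$
At level zero there is a triangular decomposition $\mathcal U^-\otimes\mathcal U^0\otimes\mathcal U^+$. Here $\mathcal U^\pm$ is generated by the $x^\pm_{i,r}$. The commutative algebra $\mathcal U^0$ is generated by the $K_i^{\pm1}$ and $h_{i,r}$, and is fixed pointwise by each $T_{\omega_i}$.

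**1.4.** An *$\ell$-weight* of weight $\lambda$ is a family $\Psi=(\Psi^\pm_i)_{i\in\dot I}$ of series in $\mathbb C[[z^{\pm1}]]$ with constant terms $q^{\pm(\lambda|\alpha_i)}$. Let $L(\Psi)$ be the irreducible level zero module generated by a vector $v$ with
$$x^+_{i,r}v=0,\qquad \psi_i^\pm(z)v=\Psi_i^\pm(z)v .$$
Only multiples of $v$ are killed by all the $x^+_{i,r}$. We write $\phi_\Psi(u)$ for the coefficient of $v$ in $uv$. It is a polynomial in finitely many coefficients of $\Psi$.

For $I'\subseteq\dot I$, the *$I'$-face* of $L(\Psi)$ is the sum of the spaces $L(\Psi)_{\lambda-\beta}$ with $\beta$ supported on $I'$. It is the irreducible module with highest $\ell$-weight $(\Psi_i)_{i\in I'}$ for the Drinfeld generators indexed by $I'$.

We call $\Psi_i$ *rational* if $\Psi_i^\pm$ are the expansions at $0$ and $\infty$ of one rational function. Put
$$\chi_{x,a}(z)=q^x\,\frac{1-aq^{-x}z}{1-aq^{x}z}\qquad(x\in\mathbb R,\ a\in\mathbb C^\times).$$
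The $\ell$-weight $Y_{i,a}$ has $i$th component $\chi_{d_i,a}$ and all other components $1$. The $\ell$-weight $A_{i,a}$ has $j$th component $\chi_{(\alpha_i|\alpha_j),a}$. The $A_{i,a}$ are multiplicatively independent.

**1.5.** We use the following facts.

(a) [MY, Theorem 3.6 with its proof, and Theorem 3.11] The space $L(\Psi)_{\lambda-\alpha_i}$ is finite-dimensional if and only if $\Psi_i$ is rational. If every $\Psi_i$ is rational, all weight spaces are finite-dimensional. For such modules the $q$-character, which records the generalized eigenvalues of $\mathcal U^0$, is multiplicative and determines composition factors. In particular, each $\ell$-weight of $L(\Psi\Psi')$ is a product of $\ell$-weights of $L(\Psi)$ and $L(\Psi')$.

(b) [CP] If $N=1$, every finite-dimensional $L(\Psi)$ is a tensor product of modules $L(\chi_{k,a})$ with $k\in\mathbb Z_{>0}$. We call these $\chi_{k,a}$ *strings*. The factorization $\Psi=\prod\chi_{k,a}$ is the unique one in which no two factors satisfy $a/a'=q^{\pm(|k-k'|+2s)}$ with $1\le s\le\min(k,k')$.

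(c) [FM1, §§1, 6] If $L(\Psi)$ is finite-dimensional, then $\Psi$ is a product of $Y_{i,a}$'s, and the lowest $\ell$-weight is $\Psi\,m(\Psi)^{-1}$ with $m$ multiplicative. Further, $m(Y_{i,a})=A_{i,aq_i}\prod A_{j,aq^n}$, where the pairs $(j,n)$ depend only on $i$ and have $n\in\mathbb Z_{>0}$.

(d) [FM2, Lemma 4.7] In type $A_N$, take a Young diagram with column lengths $\nu_c\le N$, and put $\Psi=\prod_cY_{\nu_c,\,bq^{2c-\nu_c-1}}$. Counted with multiplicity, the $\ell$-weights of $L(\Psi)$ are the $\Psi m_T^{-1}$. Here $T$ runs over the semistandard tableaux with entries at most $N+1$, and
$$m_T=\prod_{(r,c)}\ \prod_{i=r}^{T(r,c)-1}A_{i,\,bq^{2(c-r)+i}},$$
where $r$ is the row index and $c$ the column index.

**1.6.** A *Schur function* is a holomorphic function on $|z|<1$ with $|S|\le1$. A series $\sum c_rz^r$ is a Schur function if and only if all the finite lower triangular Toeplitz matrices $(c_{r-s})$ are contractions. Any finite initial segment of the Taylor series of a Schur function is also that of a finite Blaschke product (see [Sc] and [Ga, Chapter I]). The finite Blaschke products that are positive at $0$ are the products, possibly empty, of functions $\chi_{-x,a}$ with $x>0$ and $|a|=1$.

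## 2. Real forms and Verma-type modules

Let $\epsilon:Q\to\{\pm1\}$ be a character. The corresponding real form is the antilinear anti-involution
$$E_i^*=\epsilon(\alpha_i)F_i,\qquad K_i^*=K_i\qquad(i\in I).$$
A sesquilinear pairing of two modules is *invariant* if $\langle uf,g\rangle=\langle f,u^*g\rangle$. A module is *unitary* if it has a positive definite invariant form. At level zero, multiplying the form by $q^{(\mu|\mu)/2}$ on $V_\mu$ replaces $*$ by the Hopf involution $E_i\mapsto\epsilon(\alpha_i)q_i^{-1}F_iK_i$. The two involutions therefore have the same unitary modules.

A root $\beta$ is *compact* if $\epsilon(\beta)=1$, and the real form is *compact* if $\epsilon=1$. The form is of *Hermitian type* if $\epsilon(\delta)=1$, exactly one $\alpha_p$ with $p\in\dot I$ is noncompact, and $\alpha_p$ has coefficient $1$ in $\theta$. It is $\mathfrak{su}(N,1)$ if, in addition, $\dot{\mathfrak g}$ has type $A_N$ and $p$ is an end node. In that case we number the nodes so that $p=1$.

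Let $J\subseteq\dot I$. We call a nonzero weight vector $v$ *$J$-highest* if:

- $x^+_{i,r}v=0$ for $i\notin J$ and all $r$;
- $x^+_{j,r}v=x^-_{j,r+1}v=0$ for $j\in J$ and $r\ge0$;
- $h_{i,r}v\in\mathbb Cv$ for all $i$ and $r>0$;
- $E_0v=0$, in case $J=\dot I$.

The generator of the Verma-type module $M^q_J(\lambda)$ of [FGM] is $J$-highest, with $h_{i,r}v=0$ for $r>0$. Like Jakobsen and Kac, we allow arbitrary eigenvalues.

**Lemma 2.1.** *Let $V$ be unitary and $i\in I$.*

(i) *If $f\neq0$, $E_if=0$ and $K_if=q_i^mf$, then $\epsilon(\alpha_i)m\ge0$.*

(ii) *If $E_i$ is locally nilpotent, every vector lies in an orthogonal sum of irreducible highest weight modules for $E_i,F_i,K_i^{\pm1}$. These are finite-dimensional if $\alpha_i$ is compact. If $\alpha_i$ is noncompact, then $K_i\le1$ on $V$.*

(iii) *Suppose $(\mu|\xi)$ is bounded above on the weights of $V$, for some $\xi$ orthogonal to no root of $\dot\Delta$. Then each $u\in U$ is bounded on each weight space, and $V$ has level zero.*

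*Proof.* If $K_if=q_i^mf$, then
$$\|F_if\|^2-\|E_if\|^2=\epsilon(\alpha_i)[m]_i\|f\|^2 .\tag{2.1}$$
This gives (i). In (ii), the rank one submodule generated by a vector has finite-dimensional weight spaces, so it is completely reducible. For a highest vector $\eta$ with $K_i\eta=q_i^m\eta$,
$$\|F_i^j\eta\|^2=\epsilon(\alpha_i)^j\prod_{s=1}^j[s]_i[m-s+1]_i\,\|\eta\|^2 .$$
Hence $m\in\mathbb Z_{\ge0}$ in the compact case, and $m\le0$ otherwise.

For (iii), (2.1) shows that $E_i$ is bounded on $V_\mu$ if and only if $F_i$ is. By adjointness, this also holds if and only if $F_i$ is bounded on the next space of the $\alpha_i$-string. Every such string contains zero spaces, so all these maps are bounded. A commutator of bounded operators cannot be a nonzero scalar [Wi], so (1.4) gives $C=1$. ∎

**Proposition 2.2.** *Let $V=Uv$ be unitary, with $v$ $J$-highest of weight $\lambda$. Then either $J=\dot I$, $\epsilon=1$ and $V$ is an integrable highest weight module, or $x^+_{i,r}v=0$ for all $i$ and $r$.*

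*Proof.* If $J=\dot I$ and $\epsilon=1$, apply Lemma 2.1(ii). Otherwise we argue by induction on $|J|$, the case $J=\emptyset$ being trivial.

For $j\in J$, let $M$ be the module generated by $v$ under the Drinfeld generators with index $j$. These generate a copy of $U_{q_j}(\widehat{\mathfrak{sl}}_2)$ [Be, 3.8], and $M$ is a quotient of one of its ordinary Verma modules. So each vector of $M$ is killed by $x^\pm_{j,s}$ for large $s$. The weights of $M$ have the form $\lambda+n\alpha_j$.

We claim that if these integers $n$ are bounded on one side, then $v$ is $(J\setminus\{j\})$-highest. If they are bounded below, both $E_j$ and $F_j$ are locally nilpotent, so they are also bounded above. Let $f$ have the largest weight. Applying (1.3) to $f$, with $s$ large and $r$ arbitrary, gives $C=1$ and $\psi_j^\pm(z)f=f$. The same argument shows that an irreducible quotient of $M$ is trivial, so $K_jv=v$. Thus $v$ and $f$ have the same weight, and $x^+_{j,r}v=0$ for all $r$. This proves the claim.

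It remains to choose $j$. If $J=\dot I$, take a noncompact $\alpha_i$ with $i\in I$, and $j\in J$ with $(\alpha_i|\alpha_j)\ne0$. Lemma 2.1(ii) supplies the bound.

If $J\ne\dot I$, take adjacent nodes $j\in J$ and $i\in\dot I\setminus J$. Suppose $f\in M$ is killed by all the $x^+_{i,r}$. By (1.2),
$$x^+_{i,r}x^+_{j,s}f=q^{nb}x^+_{i,r-n}x^+_{j,s+n}f ,$$
and this vanishes for large $n$. By (1.1) and (1.3), the space of such $f$ is also preserved by the other generators with index $j$. It contains $v$, so $E_iM=0$. Now Lemma 2.1(i) supplies the bound. ∎

## 3. Reflections of invariant forms

The $T_i$ do not commute with $*$, so a twisted module needs a new form. When $E_i$ is locally nilpotent, put
$$\Theta_i=\sum_{n\ge0}q_i^{n(n+3)/2}\frac{(q_i-q_i^{-1})^n}{[n]_i!}F_i^nE_i^nK_i^n .$$
Define $\Theta_i'$ by replacing $q_i$ and $K_i$ with their inverses.

**Lemma 3.1.** *If $E_i\eta=0$ and $K_i\eta=q_i^m\eta$, then $\Theta_iF_i^j\eta=q_i^{2j(m-j+1)}F_i^j\eta$. Moreover $\Theta_i'=\Theta_i^{-1}$, and for $u\in U$ of degree $\nu\in Q$,*
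$$\Theta_iK_i^2\,T_i^{-1}(u)=(-q_i)^{-\nu(h_i)}\,T_i(u)\,\Theta_iK_i^2 .\tag{3.1}$$

*Proof.* We have $F_i^nE_i^nF_i^j\eta=\prod_{s=0}^{n-1}[j-s]_i[m-j+1+s]_i\,F_i^j\eta$. Put $t=q_i^2$ and $y=t^{m-j+1}$. The eigenvalue of $\Theta_i$ is then
$$\sum_n\frac{(t^{-j};t)_n\,(y;t)_n}{(t;t)_n}\,t^n=y^j,$$
by the $q$-Chu–Vandermonde sum. In the same way $\Theta'_i$ has eigenvalue $y^{-j}$.

On an integrable module, $T_i^2$ is conjugation by the square of Lusztig's operator. That square multiplies $F_i^j\eta$ by $(-1)^mq_i^{2j(m-j)+m}$ [Lu, 5.2.2, 37.1.2]. So $\Theta_iK_i^2$ is this square times the operator that equals $(-q_i)^n$ where $K_i=q_i^n$. This proves the lemma for integrable modules.

On vectors killed by $E_i^n$ the series may be truncated at an order depending only on $n$ and $u$. Each assertion then says that a fixed $r\in U$ kills all such vectors. It suffices to show that if this holds in integrable modules, then $r\in UE_i^n$.

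We follow [Ja, 5.11]. Modulo $UE_i^n$, write $r=\sum y_ak_{ab}x_b$. Here the $y_a$ are independent monomials in the $F_j$, the $k_{ab}$ are Laurent polynomials in the $K_j$, and the $x_b$ are monomials in the $E_j$ that are independent modulo $UE_i^n$.

Let $\eta'$ and $\eta$ generate integrable lowest and highest weight modules. Choose them with $K_i\eta'=q_i^{1-n}\eta'$, and with all other coordinates of the two weights large in absolute value. Then $E_i^n$ kills $\eta'\otimes\eta$, and the vectors $x_b\eta'\otimes y_a\eta$ are independent. For $x_b$ of maximal degree, the coefficient of $x_b\eta'\otimes y_a\eta$ in $r(\eta'\otimes\eta)$ is a value of $k_{ab}$. So $k_{ab}$ vanishes on a Zariski dense set, and is zero. ∎

**Proposition 3.2.** *Let $B$ be an invariant pairing of two modules on which $E_i$ is locally nilpotent, and put $B'(f,g)=B(\Theta_iK_i^2f,g)$. Then $B'$ is an invariant pairing of their twists by $T_i^{-1}$, for the character $\epsilon\circ s_i$. If $B$ is a positive definite form, so is $B'$. If $K_i=q_i^m$ on $f$ and $g$, then*
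$$B'(f,g)=q_i^{2m}\sum_{n\ge0}\epsilon(\alpha_i)^nc_n\,B(E_i^nf,E_i^ng),\tag{3.2}$$
$$B(f,g)=q_i^{-2m}\sum_{n\ge0}(-\epsilon(\alpha_i))^nc'_n\,B'(E_i^nf,E_i^ng).\tag{3.3}$$
*The numbers $c_n,c_n'$ are positive and depend only on $i$, $m$ and $n$. We have $c_0=c_0'=1$ and $c_1=q_i^{m+2}(q_i-q_i^{-1})$.*

*Proof.* Let $\tau$ be the involution $*$ for $\epsilon=1$. A check on the generators gives
$$\tau T_i^{-1}\tau(u)=(-q_i)^{-\nu(h_i)}T_i(u)$$
for $u$ of degree $\nu$. Together with (3.1), this yields
$$B'(T_i^{-1}(u)f,g)=\epsilon(s_i\nu)\,B'(f,T_i^{-1}(\tau u)g),$$
which is the required invariance. Positivity follows from Lemma 2.1(ii) and the eigenvalues of $\Theta_i$.

Expanding $\Theta_i$ gives (3.2). Invariance for $u=E_i$ gives $B'(F_if,g)=\epsilon(\alpha_i)B'(f,E_iK_i^2g)$. Expanding $B(f,g)=B'(\Theta_i'K_i^{-2}f,g)$ then gives (3.3). ∎

For a reduced word $s_{j_1}\cdots s_{j_l}$, put
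$$\beta_k=s_{j_1}\cdots s_{j_{k-1}}\alpha_{j_k},\qquad e_k=T_{j_1}^{-1}\cdots T_{j_{k-1}}^{-1}(E_{j_k}).$$
If every $e_k$ is locally nilpotent, repeated use of the proposition gives pairings $B_0=B,B_1,\dots,B_l$. Applying Lemma 2.1(ii) to $B_{k-1}$ gives the following.

**Corollary 3.3.** *Let $V$ be unitary, let all the $e_k$ be locally nilpotent, and suppose $\beta_k\in\dot\Delta$. If $\beta_k$ is compact, the set of weights of $V$ is invariant under reflection in $\beta_k$. Otherwise $(\mu|\beta_k)\le0$ for all weights $\mu$ of $V$.*

We shall mostly use the word from a reduced expression $\omega_i=\pi s_{j_l}\cdots s_{j_1}$, where $\pi$ is a diagram automorphism. Then $T_{\omega_i}^{-1}=T_{j_1}^{-1}\cdots T_{j_l}^{-1}\pi^{-1}$, $e_1=E_i$, and
$$\{\beta_k\}=\{\alpha+n\delta\mid\alpha\in\dot\Delta_+,\ 0\le n<(\alpha|\omega_i)\}.\tag{3.4}$$
These $e_k$ raise weights, so they are locally nilpotent on every $L(\Psi)$.

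**Proposition 3.4.** *If $L(\Psi)$ is unitary and nontrivial, the real form is compact or of Hermitian type.*

*Proof.* The twist by $T_{\omega_i}^{-1}$ is unitary, and its sign at the node $i$ is $\epsilon(\alpha_i+\delta)$. Suppose $\epsilon(\delta)=-1$. Applying Lemma 2.1(i) to $v$ in both modules gives $(\lambda|\alpha_i)=0$ for all $i\in\dot I$. Since $E_iv=0$ for $i\in\dot I$ and $F_0v=0$, (2.1) shows that the module is trivial. Hence $\epsilon(\delta)=1$.

By (3.4), Corollary 3.3 applies to every root in $\dot\Delta_+$. Suppose $\beta,\beta'\in\dot\Delta_+$ are noncompact and $\beta+\beta'$ is a root. This root is compact. So the numbers $(\mu|\beta+\beta')$ are both nonpositive and symmetric about $0$, and therefore $(\mu|\beta)=0$ for all weights $\mu$. If $(\alpha_i|\beta)\ne0$, it follows that $E_i=F_i=0$ and $K_i=1$. The same then holds at adjacent nodes, so the module is trivial.

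Thus no two noncompact positive roots add up to a root. Write $\theta$ as a sum of simple roots with every partial sum a root. At most one summand can be noncompact, as required. ∎

## 4. Translations and a unitarity criterion

In Sections 4–6 the real form is compact or of Hermitian type. The *top* of $V=L(\Psi)$ is all of $V$ in the compact case, and the $(\dot I\setminus\{p\})$-face otherwise.

The twist of $V$ by $T_{\omega_i}$ has the same highest $\ell$-weight as $V$. Hence $\tilde Z_i(uv)=T_{\omega_i}(u)v$ defines an invertible operator. On $V_\mu$ put
$$Z_i=(o(i)q^\kappa)^{(\lambda-\mu|\omega_i)}\tilde Z_i .$$
The $Z_i$ commute with each other and with $\mathcal U^0$, and
$$Z_iv=v,\qquad Z_i\,x^\pm_{j,r}=x^\pm_{j,r\mp\delta_{ij}}Z_i .$$

**Lemma 4.1.** *Every $\ell$-weight in a finite-dimensional weight space of $L(\Psi)$ has the form $\Psi m^{-1}$ with $m=\prod_sA_{i_s,a_s}$. On its generalized eigenspace, the only eigenvalue of $Z_i$ is $\prod_{i_s=i}a_s$.*

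*Proof.* Represent $x^-_{i_1,r_1}\cdots x^-_{i_n,r_n}v$ by $z_1^{r_1}\cdots z_n^{r_n}$, and give $z_s$ the colour $i_s$. By (1.1), $h_{j,r}-\phi_\Psi(h_{j,r})$ acts as multiplication by $-\frac1r\sum_s[ra_{ji_s}]_jz_s^r$.

The matrices $([ra_{ji}]_j)$ are invertible. So we obtain all the power sums in each colour, and hence an action of the ring of Laurent polynomials symmetric in each colour. In this ring $Z_i$ is $\prod_{i_s=i}z_s$, and $\psi_j^\pm$ is the $j$th component of $\Psi\prod_sA_{i_s,z_s}^{-1}$. Every character of the ring is an evaluation $z_s=a_s$. ∎

The proof also shows that the monomials $m$ occurring in the $I'$-face depend only on $(\Psi_i)_{i\in I'}$.

An invariant pairing of $L(\Psi)$ and $L(\Psi')$ is unique up to a scalar, since $\langle uv,u'v'\rangle=\phi_\Psi(u'^*u)\langle v,v'\rangle$ when $v$ and $v'$ have the same weight. The next result is our main tool. In it, $\mathbf n$ runs over the nonzero elements of $\mathbb Z_{\ge0}^l$.

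**Theorem 4.2.** *Take an invariant pairing of $L(\Psi)$ and $L(\Psi')$ with $\langle v,v'\rangle=1$. For $f,g$ of weight $\mu$,*
$$\langle Z_if,Z_ig\rangle-\langle f,g\rangle=\sum_{\mathbf n}c_{\mathbf n}\prod_k\epsilon(\beta_k)^{n_k}\,\langle R_{\mathbf n}f,R_{\mathbf n}g\rangle,\tag{4.1}$$
$$\langle f,g\rangle-\langle Z_if,Z_ig\rangle=\sum_{\mathbf n}c'_{\mathbf n}\prod_k(-\epsilon(\beta_k))^{n_k}\,\langle R'_{\mathbf n}f,R'_{\mathbf n}g\rangle.\tag{4.2}$$
*Here $R_{\mathbf n}=e_1^{n_1}\cdots e_l^{n_l}$ and $R'_{\mathbf n}=Z_ie_l^{n_l}\cdots e_1^{n_1}$. The numbers $c_{\mathbf n},c'_{\mathbf n}$ are positive and do not depend on $f$ or $g$. For $\mu=\lambda-\alpha_i$,*
$$\langle Z_if,Z_ig\rangle-\langle f,g\rangle=\epsilon(\alpha_i)\,q^{(\lambda|\alpha_i)}(q_i-q_i^{-1})\,\langle E_if,E_ig\rangle.\tag{4.3}$$

*Proof.* Form $B_0,\dots,B_l$ from the word of $\omega_i$. Since $\epsilon(\delta)=1$, we have $\epsilon\circ\omega_i^{-1}=\epsilon$. Therefore $B_l(\tilde Z_i^{-1}\cdot,\tilde Z_i^{-1}\cdot)$ is an invariant pairing of the original modules, and so is a multiple of the given one.

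By (3.4), $\sum_k\beta_k\equiv\kappa\omega_i$ modulo $\delta$. By (3.2), the multiple is $B_l(v,v')=q^{2\kappa(\lambda|\omega_i)}$. Hence, in weight $\mu$,
$$B_l(f,g)=q^{2\kappa(\mu|\omega_i)}\langle Z_if,Z_ig\rangle .$$
This scalar is exactly the product of the leading factors $q^{2(\mu|\beta_k)}$ in (3.2). Iterating (3.2) now gives (4.1), and iterating (3.3) gives (4.2). In weight $\lambda-\alpha_i$, only $\mathbf n=(1,0,\dots,0)$ contributes, and the value of $c_1$ gives (4.3). ∎

Define $\Psi^\dagger$ by
$$(\Psi^\dagger)^\pm_i(z)=1\big/\,\overline{\Psi_i^\mp(1/\bar z)} .$$
Thus $\chi_{x,a}^\dagger=\chi_{x,1/\bar a}$. Let $V^\vee$ be the sum of the antilinear duals of the weight spaces of $V$, with action $(u\varphi)(f)=\varphi(u^*f)$.

**Proposition 4.3.**

(i) *$L(\Psi)$ has a nonzero invariant form if and only if $\Psi^\dagger=\Psi$. Normalized by $\langle v,v\rangle=1$, this form is Hermitian and nondegenerate. For rational $\Psi$ we have $L(\Psi)^\vee\cong L(\Psi^\dagger)$.*

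(ii) *At level zero, $h_{i,r}^*$ and $h_{i,-r}$ agree on any vector killed by all the $x^+_{j,s}$.*

(iii) *If the real form is of Hermitian type and $L(\Psi)$ is unitary, then $\Psi_p^+$ is a Schur function.*

*Proof.* The highest weight space of $L(\Psi)^\vee$ is one-dimensional and lies in every nonzero submodule. It therefore generates a module $L(\Psi')$ that is paired with $L(\Psi)$. We show that any pairing as in Theorem 4.2 forces $\Psi'=\Psi^\dagger$.

Fix $i$ and put $k=q^{(\lambda|\alpha_i)}$ and $\gamma_r=\Psi^+_{i,r}-\Psi^-_{i,r}$. Define $\gamma'_r$ likewise, and set
$$G_{r,s}=\epsilon(\alpha_i)(q_i-q_i^{-1})\langle x^-_{i,r}v,x^-_{i,s}v'\rangle .$$
By (1.3) and (4.3),
$$G_{r,0}=\gamma_r,\qquad G_{0,s}=\overline{\gamma'_s},\qquad G_{r+1,s+1}=G_{r,s}+k\gamma_r\overline{\gamma'_s}.\tag{4.4}$$
For $n>0$, sum the recurrence from $(0,-n)$ to $(n,0)$. Since $\gamma_0=k-k^{-1}$, the result is
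$$\sum_{r=0}^n\Psi^+_{i,r}\overline{\Psi'^-_{i,r-n}}=0 .$$
So $\Psi_i^+(z)\overline{\Psi_i'^-(1/\bar z)}=1$. Exchanging the two modules completes the proof that $\Psi'=\Psi^\dagger$. The rest of (i) follows from uniqueness and irreducibility.

It follows that $\phi_\Psi(h_{i,r}^*)=\overline{\phi_{\Psi^\dagger}(h_{i,r})}=\phi_\Psi(h_{i,-r})$ for every $\Psi$. So the $\mathcal U^0$-component of $h^*_{i,r}-h_{i,-r}$ vanishes. This proves (ii).

For (iii), take $i=p$ and $\Psi'=\Psi$. For $r,s\ge0$, (4.4) gives
$$-G_{r+1,s+1}=k\Big(\delta_{rs}-\sum_{t\ge0}\Psi^+_{p,r-t}\overline{\Psi^+_{p,s-t}}\Big).$$
The left side is a positive multiple of a Gram matrix. Hence the Toeplitz matrices of $\Psi_p^+$ are contractions, and 1.6 applies. ∎

The last formula identifies the Gram matrix with a multiple of the de Branges–Rovnyak kernel $(1-S(z)\overline{S(w)})/(1-z\bar w)$ of $S=\Psi_p^+$ [BR].

We note that $L(\Psi)$ is unitary if and only if $\phi_\Psi(u^*u)\ge0$ for all $u$. Indeed, in that case $\phi_\Psi(u'^*u)$ is Hermitian and descends to a nonzero invariant form on $L(\Psi)$. In particular, *unitarity is preserved under coefficientwise limits of $\ell$-weights*.

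For $m=\prod_sA_{i_s,a_s}$, put $|m|_i=\prod_{i_s=i}|a_s|$ and $|m|=\prod_i|m|_i$. We call a rational $\Psi$ *stable* if every $\ell$-weight $\Psi m^{-1}\ne\Psi$ of $L(\Psi)$ satisfies
$$|m|>1\quad\text{if it occurs in the top},\qquad |m|_p<1\quad\text{otherwise}.\tag{4.5}$$

**Theorem 4.4.** *For rational $\Psi$, the module $L(\Psi)$ is unitary if and only if $\Psi^\dagger=\Psi$ and $\Psi$ is stable. The first inequality of (4.5) also holds for every unitary $L(\Psi)$ whose top has finite-dimensional weight spaces.*

*Proof.* On the top, each nonzero term of (4.1) involves only compact $\beta_k$. For $i=p$, every $\beta_k$ is noncompact. So all coefficients are positive in (4.1) on the top, and in (4.2) for $i=p$.

Suppose $\Psi=\Psi^\dagger$ is stable. Let $\mu<\lambda$, and assume the form is positive definite in all weights above $\mu$. Put $X=\prod_iZ_i^{-1}$ if $V_\mu$ lies in the top, and $X=Z_p$ otherwise. Theorem 4.2 gives $\langle f,f\rangle\ge\langle Xf,Xf\rangle$ on $V_\mu$. By Lemma 4.1 and (4.5), $X^n\to0$ there. Hence $\langle f,f\rangle\ge0$, and nondegeneracy completes the induction.

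Conversely, let $L(\Psi)$ be unitary. Then $Z_p$ is a contraction, and each $Z_i^{-1}$ is a contraction on the top. This gives (4.5) with weak inequalities.

Suppose $f$ is an eigenvector of one of these contractions, say the one with index $i$, and the eigenvalue has modulus $1$. Then every term on the right of (4.1) or (4.2) vanishes. In particular $E_if=0$, and so
$$x^+_{i,r}f=Z_i^{-r}E_iZ_i^rf=0\quad\text{for all }r .$$

If $|m|=1$ in the top, then every $|m|_i=1$. A common eigenvector of the $Z_i$ is then killed by all the $x^+_{i,r}$, so $m=1$.

If $|m|_p=1$ outside the top, choose such an eigenvector $f$ of $Z_p$ whose weight is maximal among those outside the top. For $j\ne p$ the operator $x^+_{j,r}$ commutes with $Z_p$, so it kills $f$ by maximality. Thus $f\in\mathbb Cv$, a contradiction. ∎

## 5. Infinite-dimensional weight spaces

From an infinite-dimensional weight space we can extract new unitary modules by passing to a limit.

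**Lemma 5.1.** *If $L(\Psi)$ is unitary and $\Psi_i$ is not rational, then $L(\Psi A_{i,\zeta}^{-1})$ is unitary for some $\zeta$ with $|\zeta|=1$.*

*Proof.* Complete the weight spaces, using Lemma 2.1(iii). Let $H$ be the completed space of weight $\lambda-\alpha_i$, which is infinite-dimensional. On $H$,
$$h_{j,r}=\phi_\Psi(h_{j,r})-\tfrac1r[ra_{ji}]_j\,Z_i^r .\tag{5.1}$$
So $Z_i$ is bounded and invertible. By (4.3), $Z_i^*Z_i-1$ has rank at most one. Hence $Z_i$ is unitary modulo compact operators.

Choose $\zeta$ in its essential spectrum, so that $|\zeta|=1$. Weyl's criterion, applied to $(Z_i-\zeta)^*(Z_i-\zeta)$, gives an orthonormal sequence $f_n$ with $(Z_i-\zeta)f_n\to0$.

Each $x^+_{j,r}$ is bounded and of rank at most one on $H$, so $x^+_{j,r}f_n\to0$. By (5.1) and the triangular decomposition,
$$\langle uf_n,f_n\rangle\to\phi_{\Psi A_{i,\zeta}^{-1}}(u)\qquad(u\in U).$$
The limit is therefore nonnegative on all elements $u^*u$. ∎

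The $i$th component of the new $\ell$-weight is again not rational, so the lemma can be iterated.

**Lemma 5.2.** *Let $L(\Psi)$ be unitary. Then $\Psi_i$ is rational for every compact $\alpha_i$, and the top is finite-dimensional. In Hermitian type, $\Phi_p^+(z)$ is holomorphic on $|z|<1$ for every $\ell$-weight $\Phi$ of the top.*

*Proof.* If $\alpha_i$ were compact and $\Psi_i$ not rational, iteration would give unitary modules of highest weight $\lambda-n\alpha_i$ for all $n$. This contradicts Lemma 2.1(i). So the top has finite-dimensional weight spaces, by 1.5(a). Its weights are bounded above and invariant under the compact simple reflections, so they are finite in number.

Let $f$ be an eigenvector in the top with $\ell$-weight $\Phi$. We have $Z_pf=f$ and $E_pf=0$. For $r>0$, (1.3) gives
$$\Phi^+_{p,r}\|f\|^2=-(q_p-q_p^{-1})\langle Z_p^rF_pf,F_pf\rangle .$$
Since $Z_p$ is a contraction, these coefficients are bounded. ∎

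**Theorem 5.3.** *If a unitary module $L(\Psi)$ has an infinite-dimensional weight space, the real form is $\mathfrak{su}(N,1)$.*

*Proof.* By Lemma 5.2, the form is of Hermitian type and $\Psi_p$ is not rational. Suppose it is not $\mathfrak{su}(N,1)$. Then the nodes $0$ and $p$ of the affine diagram are not adjacent, so $(\theta|\alpha_p)=0$. The root $\alpha_p$ is long. Put $d=d_p$.

At a node $j$ adjacent to $p$, the $\ell$-weight $A_{p,\zeta}^{-1}$ restricts to $Y_{j,\zeta}$ if $d_j=d$, and to $Y_{j,\zeta q}Y_{j,\zeta q^{-1}}$ otherwise. Let $m_\zeta$ be the monomial that 1.5(c) assigns to the restriction of $A_{p,\zeta}^{-1}$ to $\dot I\setminus\{p\}$.

The longest element of the Weyl group of $\dot I\setminus\{p\}$ sends $\alpha_p$ to $\theta$. So $A_{p,\zeta}^{-1}m_\zeta^{-1}$ has weight $-\theta$, which is orthogonal to $\alpha_p$. It follows that $m_\zeta$ has exactly two factors at nodes adjacent to $p$. By 1.5(c) their parameters are $\zeta q^s$ and $\zeta q^t$, with $s\ge t\ge0$ and $s\ge d$. The $p$th component of $A_{p,\zeta}^{-1}m_\zeta^{-1}$ is therefore $g(\zeta z)$, where
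$$g(y)=\frac{(1-q^{2d}y)(1-q^{s-d}y)(1-q^{t-d}y)}{(1-q^{-2d}y)(1-q^{s+d}y)(1-q^{t+d}y)} .$$
This function has a pole at some $\rho\in(0,1)$: take $\rho=q^{-s-d}$ if $s>d$, and $\rho=q^{-t-d}$ if $s=d$. Its zeros are positive reals, so none lies on $|y|=\rho$.

By Lemma 5.1 there are unimodular $\zeta_1,\zeta_2,\dots$ such that $L(\Psi\prod_{k\le n}A^{-1}_{p,\zeta_k})$ is unitary for every $n$. Let $\Phi$ be the lowest $\ell$-weight of the top of $L(\Psi)$. By 1.5(c) and Lemma 5.2, the function
$$\Phi_p^+(z)\prod_{k\le n}g(\zeta_kz)$$
is holomorphic on the disc. So the nonzero holomorphic function $\Phi_p^+$ has at least $n$ zeros on $|z|=\rho$, counted with multiplicity. This is impossible for all $n$. ∎

## 6. The exceptional series

In this section the real form is $\mathfrak{su}(N,1)$, with $p=1$. We need two kinds of $\ell$-weights, in which all unspecified components equal $1$.

For a Schur function $S$ with $S(0)>0$, define $\mathbf S$ by
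$$\mathbf S_1^+(z)=S(z),\qquad \mathbf S_1^-(z)=1\big/\,\overline{S(1/\bar z)} .$$
For integers $2\le j\le N$ and $k\ge1$, and for $a\in\mathbb C^\times$, define $\Phi^{j,k,a}$ by
$$\Phi^{j,k,a}_1=\chi_{-(j+k-1),\,a},\qquad \Phi^{j,k,a}_j=\chi_{k,a}.$$
A finite multiset $\mathcal M$ of triples $(j,k,a)$ is *admissible* if $q^{-1}<|a|<q$ for each triple and $\mathcal M$ is invariant under $a\mapsto1/\bar a$.

**Lemma 6.1.** *The $\ell$-weight $\Phi^{j,k,a}$ is stable if $q^{-1}<|a|<q$. The $\ell$-weight $\mathbf S$ is stable if $S=\chi_{-x,a}$ with $x>0$ and $|a|=1$.*

*Proof.* Put $g=aq^{j+k-1}$, and consider the family
$$\Psi(t)_1=t\,\frac{1-gz}{1-gt^2z},\qquad\Psi(t)_j=\chi_{k,a}\qquad(t>0).$$
For $t=q^l$ with $l\in\mathbb Z_{>0}$, this is the $\ell$-weight of 1.5(d) for the diagram $(k+l,k,\dots,k)$ with $j$ rows, and $b=aq^{j-k}$. For $t=q^{-(j+k-1)}$ it is $\Phi^{j,k,a}$.

The monomials of the top do not depend on $t$. They come from tableaux whose first row consists of $1$'s. Fix a row $r\ge2$ and a node $i\ge r$. The entries exceeding $i$ fill the last $h$ boxes of the row, for some $h\le k$. They contribute to $|m_T|$ the factor
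$$\big(|a|\,q^{(k-h+1)+(j-r)+(i-r)}\big)^h ,$$
which exceeds $1$ if $h>0$. This proves the first inequality of (4.5).

Now let $\alpha_1$ have coefficient $n>0$ in $\beta$. For $t=q^l$, the factors of $m_T$ at node $1$ come from the last $n$ boxes of the first row. So the only eigenvalue of $Z_1$ in weight $\lambda-\beta$ is
$$c(t)=(gt^2)^nq^{-n(n-1)} .$$
The dimension of this weight space is at most some number $e$ independent of $l$. Hence $(Z_1-c(t))^e=0$ there.

By irreducibility, this identity is equivalent to the vanishing of the coefficient of $v$ in $u'(Z_1-c(t))^euv$, for all $u'\in U$ and all $u\in\mathcal U^-$ of weight $-\beta$. Since $Z_1$ only shifts indices, each such coefficient is a Laurent polynomial in $t$. The identity therefore holds for all $t$. At $t=q^{-(j+k-1)}$ we have $|gt^2|\le|a|q^{-2}<1$, which proves the second inequality.

For $S=\chi_{-x,a}$, use the same argument with $k=0$, $g=aq^x$ and $t=q^{-x}$. The top is then one-dimensional, and $|gt^2|=q^{-x}<1$. ∎

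**Theorem 6.2.** *The module $L(\Psi)$ is unitary for $\mathfrak{su}(N,1)$ if and only if*
$$\Psi=\mathbf S\prod_{(j,k,a)\in\mathcal M}\Phi^{j,k,a},\tag{6.1}$$
*where $S$ is a Schur function with $S(0)>0$ and $\mathcal M$ is admissible. The pair $(S,\mathcal M)$ is unique. All weight spaces are finite-dimensional if and only if $S$ is a finite Blaschke product.*

*Proof.* An $\ell$-weight of the form (6.1) satisfies $\Psi^\dagger=\Psi$. Products of stable $\ell$-weights are stable, by 1.5(a). So Lemma 6.1 and Theorem 4.4 give unitarity when $S$ is a finite Blaschke product. The general case follows by taking coefficientwise limits, using 1.6.

Conversely, let $L(\Psi)$ be unitary. We first find $\mathcal M$. For each $j\ge2$ the $\{j\}$-face is finite-dimensional. Factor $\Psi_j=\prod\chi_{k,a}$ as in 1.5(b), and let $\mathcal M$ consist of all the resulting triples. This factorization is unique and $\Psi^\dagger=\Psi$, so $\mathcal M$ is invariant under $a\mapsto1/\bar a$.

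Lowering one tensor factor of the $\{j\}$-face completely gives the monomial $m=\prod_{s=0}^{k-1}A_{j,aq^{k-2s}}$. By Theorem 4.4, $|m|=(q|a|)^k>1$. Together with the symmetry, this shows that $\mathcal M$ is admissible.

Next we determine the $\ell$-weights of the top, assuming $N\ge2$. Let $W_{j,k,a}$ be the top of $L(\Phi^{j,k,a})$. Regard it as a module for the quantum affine algebra of type $A^{(1)}_{N-1}$, with its compact involution. We claim that
$$W=\bigotimes_{\mathcal M}W_{j,k,a}$$
is irreducible.

Multiplying the product pairing by $q^{-(\mu|\nu)}$ on $M_\mu\otimes M'_\nu$ gives an isomorphism $(M\otimes M')^\vee\cong M^\vee\otimes M'^\vee$. Also $W_{j,k,a}^\vee\cong W_{j,k,1/\bar a}$, by Proposition 4.3(i). So $W$ and $W^\vee$ have the same composition factors. If a monomial $m$ labels a composition factor of $W$, then so does $m^\dagger$, and $|m^\dagger|=|m|^{-1}$. But $|m|>1$ for every nontrivial monomial of $W$, by Lemma 6.1. This proves the claim.

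Consequently the monomials of the top of $L(\Psi)$ are all the products of monomials of the $W_{j,k,a}$.

Finally we consider $\Psi_1$. By 1.5(d), passing from the highest to the lowest $\ell$-weight of $W_{j,k,a}$ multiplies the first component by
$$\chi_{k,aq^{j-1}}=q^k\,\frac{1-gq^{-2k}z}{1-gz},\qquad g=aq^{j+k-1}.$$
Note that $|g|>1$. Fix a value of $g$, and suppose it comes from exactly $n$ triples of $\mathcal M$. Lower those $n$ factors and no others. The resulting multiplier has a pole of order $n$ at $1/g$. By Lemma 5.2, $\Psi_1^+$ vanishes there to order at least $n$.

These points, with these multiplicities, are the zeros of $B=\prod_{\mathcal M}\Phi_1^{j,k,a}$. The function $B$ is a finite Blaschke product, since $B^\dagger=B$ and its poles lie outside the closed disc. By Proposition 4.3(iii) and the maximum principle, $S=\Psi_1^+/B$ is a Schur function. Since $\Psi^\dagger=\Psi$, we obtain (6.1).

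Any two parameters of an admissible multiset satisfy $q^{-2}<|a/a'|<q^2$. So 1.5(b) gives the uniqueness of $\mathcal M$, and hence of $S$. Lastly, $\mathbf S$ is rational exactly when $S$ is a rational Schur function of modulus $1$ on the circle, that is, a finite Blaschke product. ∎

## 7. The classification and its consequences

**Theorem 7.1.** *Let $\epsilon$ be arbitrary. The nontrivial unitary modules generated by a $J$-highest vector, for some $J\subseteq\dot I$, are exactly the following.*

(i) *For the compact form, the nontrivial irreducible integrable highest weight modules.*

(ii) *For the compact form and the forms of Hermitian type, the modules $L(\Psi)$ with $\Psi\ne1$ rational, stable and equal to $\Psi^\dagger$.*

(iii) *For $\mathfrak{su}(N,1)$, the modules $L(\Psi)$ with $\Psi$ as in (6.1), where $S$ is not a finite Blaschke product.*

*The modules in (ii) have finite-dimensional weight spaces, and those in (iii) do not.*

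*Proof.* Integrable highest weight modules are irreducible [Lu, 6.2], and they are unitary for the compact form [ZG, §4]. The modules in (ii) and (iii) are unitary by Theorems 4.4 and 6.2.

Let $V=Uv$ be unitary and not an integrable highest weight module. By Proposition 2.2, all the $x^+_{i,r}$ kill $v$. By Lemma 2.1(iii), the level is zero. On $V_\lambda=\mathcal U^0v$, the operators $h_{i,r}$ and $h_{i,-r}$ commute, and they are adjoint by Proposition 4.3(ii). An eigenvector of one is therefore an eigenvector of the other, so $V_\lambda=\mathbb Cv$.

A proper submodule is then orthogonal to $v$, and hence zero. So $V=L(\Psi)$ for some $\Psi$. Proposition 3.4 and Theorems 4.4, 5.3 and 6.2 complete the proof. ∎

The highest weight hypothesis can be replaced by a much weaker one.

**Theorem 7.2.** *Let $V\neq0$ be a unitary module whose weight spaces are Hilbert spaces, and suppose it has no proper nonzero submodule with closed weight spaces. If the weights of $V$ lie in a half-space, then some twist of $V$ is obtained by completing the weight spaces of a unitary $L(\Psi)$. The twist is by a product of the $T_i^{-1}$ ($i\in\dot I$) and the involution $E_i\leftrightarrow F_i$, $K_i\mapsto K_i^{-1}$.*

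*Proof.* Let $\Xi\neq0$ be the convex cone of all $\xi$ such that $(\mu|\xi)$ is bounded above on the weights of $V$. If $\xi\in\Xi$ and $(\alpha_i|\xi)>0$, then $E_i$ is locally nilpotent. The twist by $T_i^{-1}$ is then unitary, with cone $s_i\Xi$. By the Hellinger–Toeplitz theorem, $\Theta_i^{\pm1}$ is bounded on each weight space, so the hypotheses persist. In this way any given $\xi\in\Xi$ can be made antidominant, and then dominant by the involution.

Take a dominant $\xi\ne0$ in $\Xi$. Each root $\beta\in\dot\Delta$ with $(\beta|\xi)>0$ is one of the $\beta_k$ for the shortest word that makes $\xi$ antidominant. By Corollary 3.3, $\Xi$ contains either $\beta$ or the reflection of $\xi$ in $\beta$. In both cases $\beta$ lies in the span of $\Xi$. These roots span the space of weights, since $\dot\Delta$ is irreducible. So $\Xi$ has interior points, and we may assume that $\xi$ is regular dominant.

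By Lemma 2.1(iii), the level is zero. Choose a weight $\lambda$ with $(\lambda|\xi)$ so close to the supremum that all the $x^+_{i,r}$ kill $V_\lambda$. By Proposition 4.3(ii), $\mathcal U^0$ acts on $V_\lambda$ as a commutative $*$-algebra of bounded operators.

If $\dim V_\lambda>1$, the spectral theorem gives a proper nonzero closed invariant subspace $H$. The closure of $UH$ meets $V_\lambda$ in $H$, a contradiction. So $V_\lambda=\mathbb Cv$, and $Uv$ is a dense submodule of the form $L(\Psi)$. ∎

We now return to the graded modules of [FGM], with $q$ specialized as in 1.1 and $\lambda$ real. Here $c$ denotes the central element of $\mathfrak g$.

**Corollary 7.3.** *Let $J\ne\dot I$. The module $M^q_J(\lambda)$ has a unitary quotient on which $U$ acts nontrivially if and only if the real form is $\mathfrak{su}(N,1)$ and*
$$1\notin J,\qquad\lambda(c)=0,\qquad\lambda(h_1)<0,\qquad\lambda(h_j)=0\quad(2\le j\le N).$$

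*Proof.* Such a quotient is a module $L(\Psi)$ with every $\Psi_i^+$ constant. A rational $\ell$-weight of this kind equals $1$. So we are in case (iii), with $\mathcal M$ empty and $S$ a constant in $(0,1)$. Since $x^-_{1,1}v=Z_1F_1v\ne0$, we also have $1\notin J$.

Conversely, this $L(\Psi)$ is graded, so $D$ acts on it. Its top is $\mathbb Cv$, so $v$ satisfies the defining relations of $M^q_J(\lambda)$ whenever $1\notin J$. ∎

We close by comparing with the classical exceptional series. Given a finite positive measure $\sigma$ on the unit circle, put
$$S(z)=\exp\Big(-\log q\int\frac{1+\zeta z}{1-\zeta z}\,d\sigma(\zeta)\Big).$$
This is a Schur function, so $L(\mathbf S)$ is unitary. Its highest weight is given by
$$\lambda(h_1)=-\int d\sigma,\qquad h_{1,r}v=-\frac{2\log q}{q-q^{-1}}\Big(\int\zeta^r\,d\sigma(\zeta)\Big)v .$$
As $q\to1$, it tends to the highest weight that Jakobsen and Kac attach to $\sigma$. Thus every exceptional classical highest weight has a unitary quantum deformation. By the Herglotz representation theorem, these deformations account exactly for the Schur functions without zeros.
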